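\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dom}{dom}

\title{\textbf{Nonlocal $p$-Laplacian evolution problems:\\
well-posedness and consistency from one inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of the consistency theorem
of Hafiene, Fadili and Elmoataz for the nonlocal $p$-Laplacian evolution
problem. The theorem says that for $p\in\,]1,+\infty[$ and bounded data the
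problem has a unique solution, and it bounds the $L^p$ distance between two
solutions by the distances between their kernels and their initial data. We
first prove an elementary inequality for approximate solutions. We then apply
it four times, to obtain existence, the maximum principle, uniqueness and the
error estimate. The proof uses no semigroup theory, compactness or Gronwall
lemma, and it is the same for all $p$. The estimate holds in every $L^q$ norm,
with an explicit constant that grows linearly in time.
\end{abstract}

\section{Introduction}

\subsection{Problem formulation}

Let $\Omega=[0,1]$, $T>0$, $p\in\,]1,+\infty[$ and
$\Psi(r)=\sign(r)\abs{r}^{p-1}$. We consider the nonlocal diffusion problem
\begin{equation}\tag{$\mathcal{P}$}\label{P}
\begin{cases}
u'(t)=-\Delta_p^K u(t), & t\in\,]0,T[,\\
u(0)=g,
\end{cases}
\end{equation}
where
\[
\Delta_p^K v(x)=\int_\Omega K(x,y)\,\Psi\bigl(v(x)-v(y)\bigr)\,dy .
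\]
Following the standing assumptions of \cite{HFE}, we call \emph{kernel} a
measurable, symmetric, nonnegative and bounded function $K$ on $\Omega^2$. The
domain $\dom\Delta_p^K$ consists of the $v\in L^1(\Omega)$ for which the above
integrand belongs to $L^1(\Omega^2)$. It contains $L^{\max(1,p-1)}(\Omega)$.

When $K$ and $g$ are step functions, \eqref{P} is the $p$-Laplacian flow on a
finite weighted graph. The continuum limit of such flows is therefore governed
by the dependence of $u$ on the pair $(K,g)$. This dependence is the subject of
the main theorem of Hafiene, Fadili and Elmoataz \cite[Section~4]{HFE}, which
we reprove here. We keep their class of solutions.

\begin{defi}\label{def:sol}
A solution of \eqref{P} is a function $u\in W^{1,1}(0,T;L^1(\Omega))$ with
$u(0)=g$ such that, for a.e.\ $t$, we have $u(t)\in\dom\Delta_p^K$ and
$u'(t)=-\Delta_p^Ku(t)$.
\end{defi}

\subsection{Contributions}

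We prove the whole theorem, including existence and uniqueness, from a single
lemma. The lemma says that the distance between two curves grows no faster than
the difference of their residuals in the equation. It is applied as follows.
\begin{center}
\begin{tabular}{lll}
\emph{Curves compared} & \emph{Norm} & \emph{Conclusion}\\ \hline
two explicit Euler polygons & $L^\infty$ & existence\\
their limit and $0$ & $L^\infty$ & maximum principle\\
two solutions of \eqref{P} & $L^1$ & uniqueness\\
solutions for two kernels & $L^q$ & error estimate
\end{tabular}
\end{center}
The main saving comes from constructing the solution in $L^\infty(\Omega)$.
Once $\Psi$ is truncated, the operator is bounded and uniformly continuous on
that space. The explicit Euler scheme is then defined without solving any
equation, the lemma makes it Cauchy, and its limit is of class $C^1$ in time.

The resulting estimate is somewhat stronger than that of \cite{HFE}. It holds
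for all $q\in[1,+\infty]$, and its constant depends only on $p$, $T$ and
$\norm{g}_\infty$, with linear rather than exponential growth in $T$.

\subsection{Relation to prior work}

Continuum limits of this kind were established by Medvedev \cite{Med} for
Lipschitz nonlinearities. The proof in \cite{HFE} has two parts. Well-posedness
and the $L^\infty$ bound are derived from the semigroup approach of Andreu,
Maz\'on, Rossi and Toledo \cite{AMRT}. The error estimate is then obtained from
a mean value formula for $\Psi$ and Gronwall's lemma. For $p<2$, the arXiv
version of that argument needs the intermediate points of the mean value
formula to stay away from $0$, which they do not in general. We never estimate
$\Psi'$, so this issue does not arise.

The closest later work is that of El Bouchairi, Fadili and Elmoataz \cite{EFE},
who gave a simpler proof of an error estimate in $L^2$, for more general
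kernels and data. Their well-posedness theory still rests on complete
accretivity \cite{BC} and a range condition; see also \cite{WFT}. Along this
route one solves the stationary problem $v+\lambda\Delta_p^Kv=f$, applies a
generation theorem such as that of Crandall and Liggett \cite{CL}, and shows
that the resulting mild solution is strong. All three steps are absent here.
Galiano \cite{Gal} proved well-posedness without semigroups for a wider class
of equations with convolution kernels. He uses a time discretization, gradient
estimates for regularized data, compactness, and a further approximation of the
nonlinearity. Our construction has one limit and needs no spatial regularity.

The individual ideas we use are classical. Lemma~\ref{lem:key} is a case of the
known stability inequality for completely accretive operators, recalled for
instance in \cite[Section~2.2]{WFT}. In its proof, the symmetrization comes
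from \cite{AMRT}, the convexity step from \cite{BC}, and the differentiation of
the norm from Kato \cite{Kato}. Showing that approximate solutions are Cauchy
is the usual method for continuous dissipative equations in Banach spaces; see
Martin \cite{Martin}. Our contribution is to observe that these few steps
suffice for the entire theorem. Each is proved below, and none of the cited
results is invoked.

\subsection{Paper organization}

Section~\ref{sec:key} contains the lemma. Section~\ref{sec:exist} deduces
well-posedness from it, and Section~\ref{sec:main} states and proves the main
theorem. Appendix~\ref{sec:app}, which is not part of the proof, shows that the
conventions under which we read the statement of \cite{HFE} are necessary.

\paragraph{Notations}
We write $\norm{\cdot}_q$ for the norm of $L^q(\Omega)$ or $L^q(\Omega^2)$, and
$\chi_S$ for the characteristic function of a set $S$. We set $\sign(0)=0$. For
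a Banach space $X$, $W^{1,1}(0,T;X)$ is the space of curves
$u(t)=u(0)+\int_0^tu'(s)\,ds$ with $u'$ Bochner integrable. Such curves are
absolutely continuous and, by Lebesgue's differentiation theorem,
differentiable in $X$ at a.e.\ $t$.

\section{An inequality for approximate solutions}\label{sec:key}

Let $K$ be a kernel and let $\psi:\R\to\R$ be continuous, odd and
nondecreasing. Set
\begin{equation}\label{eq:A}
Av(x)=\int_\Omega K(x,y)\,\psi\bigl(v(x)-v(y)\bigr)\,dy ,
\end{equation}
with $\dom A$ defined in the same way as $\dom\Delta_p^K$. Note that $A$ maps
$L^\infty(\Omega)$ into itself and that $A0=0$.

\begin{lem}\label{lem:key}
Let $q\in[1,+\infty]$, $\delta\ge0$ and $u,v\in W^{1,1}(0,T;L^q(\Omega))$.
Suppose that, for a.e.\ $t$, the functions $u(t)$ and $v(t)$ belong to
$L^\infty(\Omega)$ (or only to $\dom A$, if $q=1$) and
\[
\norm{(u'+Au)(t)-(v'+Av)(t)}_q\le\delta .
\]
Then
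\[
\norm{u(t)-v(t)}_q\le\norm{u(0)-v(0)}_q+\delta t,\qquad t\in[0,T].
\]
\end{lem}

\begin{proof}
Put $w=u-v$ and $z=Au-Av$. Fix a time $t$ at which the hypotheses hold, and
omit it from the notation for the moment. We have
$z(x)=\int_\Omega a(x,y)\,dy$, where
\[
a(x,y)=K(x,y)\bigl[\psi(u(x)-u(y))-\psi(v(x)-v(y))\bigr].
\]
The function $a$ is integrable and antisymmetric, and $a(x,y)\ge0$ whenever
$w(x)\ge w(y)$. For $q<+\infty$, let $\theta(r)=q\sign(r)\abs{r}^{q-1}$. Then
$\theta$ is nondecreasing and $\theta(w)$ is bounded, so exchanging $x$ and $y$
gives
\[
\int_\Omega\theta(w)\,z\,dx
=\frac12\int_{\Omega^2}a(x,y)\bigl[\theta(w(x))-\theta(w(y))\bigr]\,dx\,dy\ge0 .
\]
Integrating the convexity inequality
$\abs{w+hz}^q\ge\abs{w}^q+h\,\theta(w)z$, we obtain
\begin{equation}\label{eq:acc}
\norm{w(t)}_q\le\norm{w(t)+hz(t)}_q\qquad\text{for all }h>0 .
\end{equation}
The case $q=+\infty$ of \eqref{eq:acc} follows by letting $q\to+\infty$.

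For a.e.\ $t$ we have, in $L^q(\Omega)$ as $h\downarrow0$,
\[
w(t)+hz(t)=w(t-h)+h\bigl(w'(t)+z(t)\bigr)+o(h).
\]
With \eqref{eq:acc}, this gives
$\norm{w(t)}_q\le\norm{w(t-h)}_q+h\delta+o(h)$. Thus the absolutely continuous
function $t\mapsto\norm{w(t)}_q$ has derivative at most $\delta$ almost
everywhere.
\end{proof}

\section{Existence and uniqueness of a solution}\label{sec:exist}

\begin{theo}\label{theo:exist}
Let $p\in\,]1,+\infty[$, let $K$ be a kernel and let $g\in L^\infty(\Omega)$.
Then \eqref{P} has exactly one solution $u$. It belongs to
$C^1([0,T];L^\infty(\Omega))$ and satisfies
$\norm{u(t)}_\infty\le\norm{g}_\infty$ for all $t\in[0,T]$.
\end{theo}

\begin{proof}
Uniqueness is Lemma~\ref{lem:key} with $\psi=\Psi$, $q=1$ and $\delta=0$.

For existence, let $R=2\norm{g}_\infty$ and define $A$ by \eqref{eq:A} with
$\psi(r)=\sign(r)\min(\abs{r},R)^{p-1}$. This function is bounded and uniformly
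continuous; let $\omega$ be its modulus of continuity. For
$v,\tilde v\in L^\infty(\Omega)$,
\[
\norm{Av}_\infty\le M:=\norm{K}_\infty R^{p-1},\qquad
\norm{Av-A\tilde v}_\infty\le\norm{K}_\infty\,
\omega\bigl(2\norm{v-\tilde v}_\infty\bigr).
\]
For $\tau>0$, define the Euler polygon by $u^\tau(0)=g$ and
\[
u^\tau(t)=u^\tau(k\tau)-(t-k\tau)\,Au^\tau(k\tau),
\qquad t\in\,]k\tau,(k+1)\tau],\quad k=0,1,\dots
\]
Inside the $k$-th step, $\norm{u^\tau(t)-u^\tau(k\tau)}_\infty\le M\tau$, and
therefore
\begin{equation}\label{eq:res}
\norm{(u^\tau)'(t)+Au^\tau(t)}_\infty
=\norm{Au^\tau(t)-Au^\tau(k\tau)}_\infty
\le\delta_\tau:=\norm{K}_\infty\,\omega(2M\tau).
\end{equation}
Lemma~\ref{lem:key} with $q=+\infty$ gives
$\norm{u^\tau(t)-u^{\sigma}(t)}_\infty\le T(\delta_\tau+\delta_{\sigma})$ on
$[0,T]$ for all $\tau,\sigma>0$. Since $\delta_\tau\to0$ as $\tau\to0$, the
polygons converge in $C([0,T];L^\infty(\Omega))$ to some $u$. Integrating
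\eqref{eq:res} and using the uniform continuity of $A$, we find
\[
u(t)=g-\int_0^tAu(s)\,ds .
\]
Hence $u\in C^1([0,T];L^\infty(\Omega))$ and $u'+Au=0$.

Finally, Lemma~\ref{lem:key} with $v=0$, $q=+\infty$ and $\delta=0$ gives
$\norm{u(t)}_\infty\le\norm{g}_\infty$. So $\abs{u(x,t)-u(y,t)}\le R$ for a.e.\
$(x,y)$. As $\psi=\Psi$ on $[-R,R]$, we have $Au(t)=\Delta_p^Ku(t)$, and $u$
solves \eqref{P}.
\end{proof}

\section{Consistency of the time-continuous problem}\label{sec:main}

We now compare \eqref{P} with the problem
\begin{equation}\tag{$\mathcal{P}_n$}\label{Pn}
\begin{cases}
u_n'(t)=-\Delta_p^{K_n}u_n(t), & t\in\,]0,T[,\\
u_n(0)=g_n .
\end{cases}
\end{equation}
The main theorem of \cite{HFE} is the case $q=p$ of the following statement.

\begin{theo}\label{theo:main}
Let $p\in\,]1,+\infty[$, let $K,K_n$ be kernels and let
$g,g_n\in L^\infty(\Omega)$. Then \eqref{P} and \eqref{Pn} have unique
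solutions $u$ and $u_n$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $q\in[1,+\infty]$,
\begin{equation}\label{eq:main}
\norm{u-u_n}_{C([0,T];L^q(\Omega))}
\le\norm{g-g_n}_q+T\,\bigl(2\norm{g}_\infty\bigr)^{p-1}\norm{K-K_n}_q .
\end{equation}
In particular, the left-hand side is at most
$C\,(\norm{g-g_n}_q+\norm{K-K_n}_q)$, where
$C=\max\{1,T(2\norm{g}_\infty)^{p-1}\}$ does not depend on $n$.
\item If the sequences $(g_n)$ and $(K_n)$ are bounded in $L^\infty$ and
converge almost everywhere to $g$ and $K$, then $u_n\to u$ in
$C([0,T];L^q(\Omega))$ for every $q\in[1,+\infty[$.
\end{enumerate}
\end{theo}

\begin{proof}
Theorem~\ref{theo:exist} provides the unique solutions
$u,u_n\in C^1([0,T];L^\infty(\Omega))$.
\begin{enumerate}[label=(\roman*)]
\item Take $A=\Delta_p^{K_n}$. Then $u_n'+Au_n=0$, while
\[
(u'+Au)(x,t)=\int_\Omega(K_n-K)(x,y)\,\Psi\bigl(u(x,t)-u(y,t)\bigr)\,dy .
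\]
Since $\norm{u(t)}_\infty\le\norm{g}_\infty$ and $\abs{\Omega}=1$, Jensen's
inequality bounds the $L^q(\Omega)$ norm of this function by
$\delta=(2\norm{g}_\infty)^{p-1}\norm{K-K_n}_q$. Lemma~\ref{lem:key} gives
\eqref{eq:main}.
\item The right-hand side of \eqref{eq:main} tends to $0$ by dominated
convergence. \qedhere
\end{enumerate}
\end{proof}

\begin{rem}
Claim (i) needs no bound on $K_n$ or $g_n$ that is uniform in $n$. Also, the
proofs use only that $\Omega$ is a probability space, so they apply without
change to $[0,1]^d$.
\end{rem}

\appendix
\section{On the hypotheses}\label{sec:app}

Three conventions are used in \cite{HFE} without being repeated in the
statement of the main theorem. We have made them explicit, and we check here
that the theorem is false without any one of them. Let
$s=\chi_{[0,1/2[}-\chi_{[1/2,1]}$.

\subsection{Nonnegativity of the kernels}

This is assumed in the problem formulation of \cite{HFE}. If $K\equiv-1$, then
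$u=b(t)s$ solves \eqref{P} whenever $b'=2^{p-2}\Psi(b)$. For $p<2$ this
equation has several solutions with $b(0)=0$, and for $p>2$ its nonzero
solutions blow up in finite time.

\subsection{Uniform bounds in claim (ii)}

These are used in \cite{HFE} to apply dominated convergence. For the initial
data, take $K_n=K=0$, $g=0$ and $g_n=n\chi_{]0,1/n[}$. Then $g_n\to g$
everywhere, but $\norm{u_n(t)-u(t)}_p\ge1$.

For the kernels, take $g_n=g=s$ and $K=0$, so that $u(t)=s$. Divide $\Omega$
into $2n$ equal intervals. Let $K_n=n$ on the product of the $i$-th and $j$-th
intervals if $\abs{i-j}=n$, and $K_n=0$ elsewhere. Then $K_n\to0$ almost
everywhere. However, $u_n=b(t)s$ with $b'=-2^{p-2}\Psi(b)$ and $b(0)=1$, so
$u_n$ is independent of $n$ and differs from $u$.

\subsection{The domain of the operator}

Integrability on $\Omega^2$ is what justifies the symmetrization performed on
$\dom\Delta_p^K$ in \cite[Lemma~A.2]{HFE}. It is automatic for $p\le2$. Suppose
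that Definition~\ref{def:sol} only required the integral in $y$ to converge for
a.e.\ $x$. We show that uniqueness would then fail for $p>3$ and $g=0$, because
mass can enter from infinity. See \cite{BHSW} for related phenomena on infinite
graphs.

For $k\ge1$, let $m_k=2^{-k}$ and $I_k=\,]m_k,2m_k]$. Let $K=1$ on
$I_k\times I_l$ if $\abs{k-l}=1$, and $K=0$ elsewhere. For
$u=\sum_kb_k(t)\chi_{I_k}$, the equation reads
\begin{equation}\label{eq:chain}
m_kb_k'=F_k-F_{k-1},\qquad F_0=0,\qquad F_k=m_km_{k+1}\Psi(b_{k+1}-b_k).
\end{equation}
Keep the first $N$ equations, replace $F_N$ by $1$, and start from $b(0)=0$.
The vector $b'$ is nonnegative at $t=0$ and solves a linear system with
nonnegative off-diagonal coefficients, so it stays nonnegative. Hence
$0=F_0\le F_1\le\dots\le F_N=1$. It follows that the solution exists on $[0,T]$
and that, with $C$ independent of $N$ and $k$,
\[
0\le b_k'\le2^k,\qquad 0\le b_k\le C\,4^{k/(p-1)},\qquad
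\sum_{k\le N}m_kb_k(t)=t .
\]
By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence
converges as $N\to\infty$ to a solution of \eqref{eq:chain} with nondecreasing
components. Since $p>3$, the series $\sum_km_k4^{k/(p-1)}$ converges, so the
limit still satisfies $\sum_km_kb_k(t)=t$. Thus $\int_0^T\norm{u'(t)}_1\,dt=T$,
and $u$ is a nonzero element of $W^{1,1}(0,T;L^1(\Omega))$ that satisfies the
equation pointwise with $u(0)=0$.

\end{document}
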